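# Eulerian Extension by colouring a spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sorge (2011) proved that a minimum-weight Eulerian extension of a directed multigraph with $c$ components and total imbalance $b$ can be found in time $4^{c\log(bc^2)}$ times a polynomial. We give a one-page proof. It expresses the optimum as a minimum of assignment problems, one for each edge-coloured tree on the components. The proof replaces the base $4$ by $2$ and also works for undirected graphs.

## 1. Introduction

Let $G$ be a directed multigraph with vertex set $V$, $n$ vertices and $m$ arcs, and let $w\colon V\times V\to[0,\infty]$ be a weight function. A multigraph is *balanced* if every vertex has equal indegree and outdegree. An *Eulerian extension* of $G$ is a multiset $E$ of arcs on $V$ such that $G+E$ is weakly connected and balanced. By Euler's theorem, this means that $G+E$ has a closed trail through all its vertices and arcs.

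Write $\mathrm{OPT}$ for the least weight of an Eulerian extension. The problem Eulerian Extension asks whether $\mathrm{OPT}$ is at most a given threshold. It is equivalent to the directed Rural Postman problem [3].

Let $c$ be the number of weak components of $G$, counting isolated vertices, and let

$$b=\sum_{v\in V}\max\{0,\ \mathrm{indeg}(v)-\mathrm{outdeg}(v)\},\qquad B=\max\{b,1\}.$$

Logarithms are to base $2$, and arithmetic operations on weights take unit time. The main theorem of Sorge's thesis is the following. It was published with van Bevern, Niedermeier and Weller [10].

**Theorem** (Sorge [9, Corollary 2.2.1]). *Eulerian Extension can be solved deterministically in time*

$$O\big(4^{c\log(Bc^2)}\,n^2(B^2+n\log n)+n^2m\big).$$

The original has $b$ in place of $B$. We use $B$ so that the bound also makes sense for $b=0$.

### Previous work

The proof in [9, §§2.1–2.2] has four stages:

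1. The instance is transformed by vertex splitting and metric closure.
2. A series of shortcutting arguments gives a six-part structure theorem for optimal extensions.
3. The problem is reduced to a variant with "minimal connecting advice", and then to a variant whose advice contains no cycles.
4. A search tree branches on both ends of each advised path. Its leaves are solved by an algorithm for connected instances from [3].

I know of no simpler proof in the literature.

Three related algorithms are known, and none of them implies the theorem.

- Frederickson [5] guesses a spanning tree of connecting arcs and obtains time $n^{2c+O(1)}$.
- Dorn, Moser, Niedermeier and Weller [3] obtain time $O(4^kn^3)$, where $k\ge\max\{b,c-1\}$ is the number of added arcs.
- Gutin, Wahlström and Yeo [6] obtain time $2^c$ times a polynomial. Their algorithm is randomized and needs polynomially bounded integer weights.

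### What is new

We prove the following stronger statement.

**Theorem 1.** *A minimum-weight Eulerian extension can be found deterministically in time*

$$O\big((Bc^2)^c\,B^2+2^cn^3+m\big).$$

This implies Sorge's theorem, including its polynomial factors, because $4^{c\log(Bc^2)}=(Bc^2)^{2c}$ and $2^c=O(c^{4c})$.

The idea is as follows. An extension consists of $b$ open walks and some closed walks. We certify connectivity by a spanning tree on the components, colouring each tree edge by a walk that meets both of its ends. We name each open walk *by its source alone*. A colour then affects just one row of a source–sink cost matrix, so a single assignment problem chooses all the open walks at once.

The certificate only requires a walk to meet *at least* certain components, in any order and any number of times. Every extension has such a certificate as it stands. We therefore need no structure theorem, vertex splitting, intermediate problems or search tree.

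The other ingredients are standard. Guessing how the components are connected goes back to [5] and is also the strategy of [9]. Step 1 below is flow decomposition, and Step 2 is the Bellman–Held–Karp recurrence [1, 7]. Both are used for this problem in [6], which also passes to a matching problem but then enforces connectivity by a randomized determinant sieve. The new ingredient is the formula in Step 3.

We use two textbook algorithms as black boxes:

- All-pairs shortest paths can be computed in time $O(n^3)$ (Floyd–Warshall).
- The *assignment problem*, to minimize $\sum_i a_{i,\pi(i)}$ over permutations $\pi$ for a given $b\times b$ matrix with entries in $[0,\infty]$, can be solved in time $O(b^3)$ [4, 8].

Section 2 is the whole proof of Theorem 1. Section 3 gives three by-products.

## 2. Proof of Theorem 1

Write $[k]=\{1,\dots,k\}$, and let $C_1,\dots,C_c$ be the components of $G$.

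Let $s_1,\dots,s_b$ list the vertices with $\mathrm{indeg}>\mathrm{outdeg}$, and let $t_1,\dots,t_b$ list those with $\mathrm{indeg}<\mathrm{outdeg}$. In these lists each vertex $v$ appears $|\mathrm{indeg}(v)-\mathrm{outdeg}(v)|$ times.

All walks are in the complete digraph on $V$. A walk may repeat vertices and arcs, and it may consist of a single vertex. A walk *covers* a set $S\subseteq[c]$ if it meets $C_j$ for every $j\in S$.

### Step 1. Balance

**Lemma 2.** *$G+E$ is balanced if and only if $E$ splits into some closed walks and walks $W_1,\dots,W_b$, where $W_i$ runs from $s_i$ to $t_{\pi(i)}$ for some permutation $\pi$ of $[b]$.*

*Proof.* Such walks clearly balance $G$. Conversely, suppose $G+E$ is balanced. The $b$ auxiliary arcs $(t_i,s_i)$ have the same value of $\mathrm{indeg}-\mathrm{outdeg}$ as $G$ at every vertex. Together with $E$ they therefore form a balanced multigraph, which splits into directed cycles. Deleting the auxiliary arcs from these cycles leaves the required walks. ∎

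### Step 2. Cheapest covering walks

For $S\subseteq[c]$, let $d_S(u,v)$ be the least weight of a walk from $u$ to $v$ that covers $S$. Let $z(S)=\min_v d_S(v,v)$ be the least weight of a closed walk that covers $S$.

The function $d_\emptyset$ is the shortest-path distance. For $S\ne\emptyset$,

$$d_S(u,v)=\min_{j\in S,\ x\in C_j}\big(d_\emptyset(u,x)+d_{S\setminus\{j\}}(x,v)\big).\tag{1}$$

For "$\le$", concatenate the two walks. For "$\ge$", cut a walk that covers $S$ at its first vertex $x$ in $\bigcup_{j\in S}C_j$.

Hence all values of $d$ and $z$ can be tabulated in time $O(2^cn^3)$.

### Step 3. The formula

Put $p=b+c-1$. A *plan* is a tree $T$ on the vertex set $[c]$ in which each edge has a colour from $[p]$. The colouring is arbitrary. Let $S_i\subseteq[c]$ be the set of ends of the edges of colour $i$, and define

$$\mathrm{cost}(T)=\min_{\pi}\sum_{i=1}^{b}d_{S_i}(s_i,t_{\pi(i)})\;+\sum_{i=b+1}^{p}z(S_i),\tag{2}$$

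where $\pi$ ranges over the permutations of $[b]$.

**Proposition 3.** $\mathrm{OPT}=\min_T\mathrm{cost}(T)$, *where $T$ ranges over all plans.*

*Proof.* Let $T$ be a plan. Take $p$ walks that attain the terms of (2), and let $E$ be the multiset of all their arcs. Then $w(E)=\mathrm{cost}(T)$, and $G+E$ is balanced by Lemma 2. If an edge $\{j,k\}$ of $T$ has colour $i$, then the $i$-th walk meets both $C_j$ and $C_k$. So $G+E$ is connected, and $\mathrm{OPT}\le\mathrm{cost}(T)$.

Conversely, let $E$ be any Eulerian extension, split into walks as in Lemma 2. Define a graph $H$ on $[c]$ by joining distinct $j$ and $k$ whenever one of these walks meets both $C_j$ and $C_k$. Choose one such walk as the *witness* of that edge. Since $G+E$ is connected, so is $H$. Let $T$ be a spanning tree of $H$.

At most $c-1$ closed walks are witnesses of edges of $T$. Name them $W_{b+1},\dots,W_p$, padding the list with single-vertex walks if necessary. Give an edge of $T$ colour $i$ if its witness is $W_i$. Then $W_i$ covers $S_i$ for every $i$, so

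$$\mathrm{cost}(T)\le\sum_{i=1}^{p}w(W_i)\le w(E).\qquad∎$$

### Step 4. The algorithm

Compute the components, the two lists and the tables of Step 2. This takes time $O(m+2^cn^3)$. Then evaluate (2) for every plan and keep the best.

To list the plans, root the tree at $1$, let each of $2,\dots,c$ choose a parent and a colour, and discard the choices that do not form a tree. Since $p\le Bc$, there are

$$(cp)^{c-1}\le(Bc^2)^{c-1}$$

choices. Each takes time $O(B^3+c)$, because the minimum in (2) is an assignment problem. The total is $O((Bc^2)^cB^2)$.

Finally, tracing back through (1) yields the extension for the best plan. It consists of $\sum_i(|S_i|+1)=O(b+c)$ shortest paths, so this takes time $O((b+c)n)=O(B^2+n^2)$. Theorem 1 is proved. ∎

## 3. By-products

### 3.1 Undirected graphs

Sorge [9, Chapter 4] conjectured that his result carries over to undirected graphs. Van Bevern, Fluschnik and Tsidulko [2, §1.2] later remarked that it is not obvious whether the algorithm can be adapted while maintaining its running time. The proof above adapts directly.

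**Theorem 4.** *Theorem 1 also holds for undirected multigraphs with symmetric weights, where "balanced" means that all degrees are even and $b$ is the number of odd-degree vertices.*

*Proof.* Let $o_1,\dots,o_b$ be the odd-degree vertices. Apply the proof of Lemma 2 with the auxiliary edges $o_1o_2,\,o_3o_4,\dots$. It shows that $G+E$ is balanced if and only if $E$ splits into closed walks and $b/2$ walks whose ends pair up the $o_i$.

Keep the definition of a plan, and replace the first term of (2) by

$$\min_M\sum_{\{i,k\}\in M}d_{S_i\cup S_k}(o_i,o_k),$$

where $M$ ranges over the perfect matchings of $[b]$.

The first half of the proof of Proposition 3 is unchanged, since each $S_i$ is still covered by a single walk. In the second half, give colour $\min\{i,k\}$ to a tree edge whose witness is the open walk between $o_i$ and $o_k$. That walk then covers $S_i\cup S_k$, as required.

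A minimum-weight perfect matching on $b$ vertices can be found in time $O(b^3)$ [8], so the running time is the same. ∎

### 3.2 Single-exponential dependence on $c$

**Theorem 5.** *In the directed case, $\mathrm{OPT}$ can be computed deterministically in time*

$$O\big((eB)^c(4^c+B^3)+2^cn^3+m\big).$$

*Proof.* Define $h(i)$ by $s_i\in C_{h(i)}$. Instead of plans, enumerate the sets $F\subseteq[b]\times[c]$ with $|F|<c$. Their number is at most

$$\sum_{k\le c}\binom{Bc}{k}\le B^c\Big(1+\frac1B\Big)^{Bc}\le(eB)^c.$$

Given $F$, put $S_i=\{h(i)\}\cup\{j:(i,j)\in F\}$ for $i\le b$. Let $\alpha(F)$ be the first term of (2) for these sets.

Give a set $S\subseteq[c]$ price $0$ if it is one of $S_1,\dots,S_b$, and price $z(S)$ otherwise. Call a family of subsets of $[c]$ *linking* if placing a clique on each member gives a connected graph on $[c]$. Let $\kappa(F)$ be the least total price of a linking family. We claim that

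$$\mathrm{OPT}=\min_F\big(\alpha(F)+\kappa(F)\big).$$

For "$\le$", take the walks that attain $\alpha(F)$. For each member of a cheapest linking family other than $S_1,\dots,S_b$, add a cheapest closed walk that covers it. Together these walks balance and connect $G$.

For "$\ge$", repeat the second half of the proof of Proposition 3, but let each walk contribute to $H$ only the edges incident with the component of its first vertex. The graph $H$ is still connected. Every tree edge of colour $i\le b$ now has the form $\{h(i),j\}$. Let $F$ consist of the corresponding pairs $(i,j)$, and for $i>b$ keep $S_i$ as in Step 3. Then $S_1,\dots,S_p$ is a linking family and each $W_i$ covers $S_i$. Hence $\alpha(F)+\kappa(F)\le w(E)$.

It remains to compute $\kappa(F)$. Form an acyclic digraph on the subsets of $[c]$. Whenever $S$ meets both $U$ and $[c]\setminus U$, add an arc $U\to U\cup S$ whose length is the price of $S$.

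The sets $S$ along any path from $\{1\}$ to $[c]$ form a linking family. Conversely, a linking family supplies an arc out of every nonempty $U\ne[c]$, and no member can be used twice on a path. So $\kappa(F)$ is the distance from $\{1\}$ to $[c]$, which takes time $O(4^c)$ to compute. Computing $\alpha(F)$ takes time $O(B^3)$. ∎

### 3.3 Polynomial space

Sorge [9, Chapter 4] expected that his algorithm could be implemented in polynomial space. Ours can be, within his time bound, by not storing the tables of Step 2.

A plan has at most $c-1$ nonempty sets $S_i$. Compute each matrix $d_{S_i}$ when it is needed, by applying (1) recursively to whole matrices. This takes $O(c!)$ calls of time $O(n^3)$ each, with recursion depth at most $c$. The algorithm of Step 4 then uses polynomial space and runs in time

$$O\big((Bc^2)^{c-1}(c\cdot c!\,n^3+B^3)+m\big)\subseteq O\big((Bc^3)^c(n^3+B^2)+m\big).$$

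## References

[1] R. Bellman. Dynamic programming treatment of the travelling salesman problem. *J. ACM* 9 (1962), 61–63.

[2] R. van Bevern, T. Fluschnik and O. Yu. Tsidulko. On approximate data reduction for the Rural Postman Problem: Theory and experiments. *Networks* 76 (2020), 485–508. arXiv:1812.10131.

[3] F. Dorn, H. Moser, R. Niedermeier and M. Weller. Efficient algorithms for Eulerian Extension and Rural Postman. *SIAM J. Discrete Math.* 27 (2013), 75–94.

[4] J. Edmonds and R. M. Karp. Theoretical improvements in algorithmic efficiency for network flow problems. *J. ACM* 19 (1972), 248–264.

[5] G. N. Frederickson. *Approximation Algorithms for NP-hard Routing Problems.* PhD thesis, University of Maryland, 1977.

[6] G. Gutin, M. Wahlström and A. Yeo. Rural Postman parameterized by the number of components of required edges. *J. Comput. Syst. Sci.* 83 (2017), 121–131. arXiv:1308.2599.

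[7] M. Held and R. M. Karp. A dynamic programming approach to sequencing problems. *J. SIAM* 10 (1962), 196–210.

[8] E. L. Lawler. *Combinatorial Optimization: Networks and Matroids.* Holt, Rinehart and Winston, 1976. Chapters 5 and 6.

[9] M. Sorge. *On Making Directed Graphs Eulerian.* Diploma thesis, Friedrich-Schiller-Universität Jena. arXiv:1101.4283, 2011.

[10] M. Sorge, R. van Bevern, R. Niedermeier and M. Weller. From few components to an Eulerian graph by adding arcs. In *Proc. WG 2011*, LNCS 6986, 307–318.
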